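\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{defn}[equation]{Definition}
\newtheorem{rmk}[equation]{Remark}
\newtheorem{expl}[equation]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\supp}{supp}
\newcommand{\step}[1]{\par\smallskip\noindent\textbf{#1}\ }

\begin{document}

\title{Note on the integration by parts formula for\\ strongly nonlinear parabolic problems of higher order}
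\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a parabolic version of the Brezis--Browder theorem for Sobolev spaces of arbitrary order. Suppose that $u\in L^p(I,W^{m,p}_0(\Omega))$ has an initial value in $L^2(\Omega)$ and that $\partial_tu+g\in L^{p'}(I,W^{-m,p'}(\Omega))$, where $g$ is integrable in time and locally integrable in space. If $g\cdot u$ has an integrable lower bound, then $u$ is continuous with values in $L^2(\Omega)$ and satisfies the energy equality. This holds for all $m\ge1$, all $1<p<\infty$, all open sets $\Omega$ and vector-valued $u$. It follows that parabolic equations of order $2m$ with an absorption term of arbitrary growth are solvable under the sign condition of the elliptic theory. Every weak solution satisfies the energy equality, and weak solutions of monotone problems are unique.
\end{abstract}

\section{Introduction}

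A boundary value problem is called strongly nonlinear if it contains a lower order term whose sign is prescribed but whose growth is not. Such a term need not belong to the dual of the energy space, so it is not clear that the equation may be tested with its solution. Let $\Omega\subseteq\R^d$ be open, $m\ge1$, $1<p<\infty$, $V:=W^{m,p}_0(\Omega)$ and $H:=L^2(\Omega)$. In the steady case the question is answered by the following theorem of Brezis and Browder \cite{BB79a,BB82}.\footnote{For $m\ge2$ and arbitrary open sets one uses the approximation theorem of Netrusov \cite{Net92}, cf.~\cite[Chapter 10]{AH96}. Our notation is explained in Section~\ref{sec:2}.}

\begin{thm}\label{thm:ell}
Let $u\in V$, $\chi\in V^*$ and $g\in L^1_\loc(\Omega)$ satisfy $g=\chi$ in $\mathcal D'(\Omega)$. If $(gu)^-\in L^1(\Omega)$, then $gu\in L^1(\Omega)$ and $\int_\Omega gu\,dx=\langle\chi,u\rangle$.
\end{thm}

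For evolution problems on $I:=(0,T)$ without a term $g$, the same purpose is served by the classical integration by parts formula (cf.~\cite{Lio69}).

\begin{thm}\label{thm:lions}
If $u\in L^p(I,V\cap H)$ and $\frac{du}{dt}=\chi\in L^{p'}(I,(V\cap H)^*)$, then $u\in C^0(\overline I,H)$ and $\frac12\|u(t)\|_H^2=\frac12\|u(0)\|_H^2+\int_0^t\langle\chi,u\rangle\,ds$ for all $t\in\overline I$.
\end{thm}

Neither theorem applies to the strongly nonlinear parabolic problem
\begin{equation}\label{eq:P}
\begin{aligned}
\partial_tu+A(t)u+b(t,x,u)&=f&&\text{in }I\times\Omega,\\
u(0)&=u_0&&\text{in }\Omega,
\end{aligned}
\end{equation}
with Dirichlet boundary conditions. Here $A(t)$ is a pseudo-monotone operator of order $2m$, e.g.\ $(-\Delta)^m$, and $b$ is subject to the sign condition $b(t,x,s)s\ge-\lambda(t,x)$ with $\lambda\in L^1(I\times\Omega)$. The steady problem was solved under this condition by Hess \cite{Hes73} for $m=1$ and by Webb \cite{Web80} for all $m$. Brezis and Browder \cite{BB79b} obtained an existence and uniqueness result for \eqref{eq:P} in every order. They require in addition, roughly speaking, that $b$ is comparable to a non-decreasing function of $s$ alone. For further existence results in higher order we refer to Landes \cite{Lan81,Lan90}. Landes and Mustonen \cite{LM87} showed that the sign condition suffices for scalar equations with $m=1$. To our knowledge, it has remained open whether Theorems~\ref{thm:ell} and~\ref{thm:lions} have a common extension for $m\ge2$. The same is true of the energy equality and of uniqueness for \eqref{eq:P} with general $b$.

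The obstruction is the following. One needs bounded test functions $v$ that approximate $u$, are pointwise multiples of $u$ with a factor in $[0,1]$, and can be paired with $\partial_tu$. For $m=1$ one composes $u$ with a truncation. For $m\ge2$ and $mp<d$, however, only linear functions act on $W^{m,p}(\R^d)$ by composition, as shown by Dahlberg \cite{Dah79}. The steady theory uses instead Hedberg's truncation \cite{Hed78}, which is built from a potential of $|\nabla^mu|$. The equation gives no control of the time derivative of this potential, and a mollification in time destroys the pointwise relation between $v$ and $u$.

Our first aim is to prove this common extension (cf.~Theorem~\ref{thm:main}). If $\partial_tu+g=\chi$ and $(g\cdot u)^-$ is integrable, then $u\in C^0(\overline I,H)$ and
\[
\frac12\|u(t)\|_H^2+\int_0^t\!\!\int_\Omega g\cdot u\,dx\,ds=\frac12\|u_0\|_H^2+\int_0^t\langle\chi,u\rangle\,ds .
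\]
There is no restriction on $m$, $p\in(1,\infty)$ or $\Omega$, and $u$ may be vector-valued. In the proof we keep the truncation by composition at a level $K$, but we cut out the \textbf{exceptional set} on which it fails to be controlled in $W^{m,p}$. This is the set where a pointwise interpolation inequality of the type studied in \cite{MS99} is violated. The cost of removing it is measured by a \textbf{parabolic content}, defined through intrinsic cylinders as in \cite{DiB93,KL02}. The equation itself bounds this content only by $O(K)$. However, the equation truncated at the level $K$ involves $g$ only through $g\cdot u$, and it controls the exceptional set at a lower level $K/\Lambda$ with the gain $\Lambda^{-\min\{2,p\}}$. Since $\min\{2,p\}>1$, an iteration starting from arbitrarily high levels shows that the content tends to zero. The boundary of $\Omega$ is handled by a vector-valued version of Netrusov's theorem, which we prove as well.

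Our second aim is the resulting theory for \eqref{eq:P} (cf.~Corollary~\ref{cor:main}). The new formula yields uniqueness for monotone problems directly. Combined with the Bochner pseudo-monotonicity of Kaltenbach and R\r{u}\v{z}i\v{c}ka \cite{KR21}, it also yields existence for general pseudo-monotone operators $A(t)$.

Section~\ref{sec:2} contains the notation and the tools we need. In Section~\ref{sec:3} we construct the cut-off functions in space and the truncation in space-time. The main theorem and its corollary are stated and proved in Section~\ref{sec:4}, and two examples are given in Section~\ref{sec:5}.

\section{Preliminaries}\label{sec:2}

\subsection{Notation}

From now on $d,m,N\ge1$, $1<p<\infty$, $p':=\frac p{p-1}$, $I:=(0,T)$ with $T<\infty$, and $\Omega\subseteq\R^d$ is an arbitrary open set. We set
\[
V:=W^{m,p}_0(\Omega)^N,\quad H:=L^2(\Omega)^N,\quad \cX:=L^p(I,V\cap H),\quad \cY:=L^\infty(I,H),
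\]
and extend elements of $V$ by zero to $\R^d$. By $\cL$ we denote the functions that are integrable on $I\times\Omega'$ for every $\Omega'\Subset\Omega$. We write $a^\pm:=\max\{\pm a,0\}$. The tensor of spatial derivatives of order $i$ is $\nabla^i$, and $M$ is the Hardy--Littlewood maximal operator in the space variable. A double integral without a domain extends over $\R^{1+d}$.

The constants $c$ and those implied by $\lesssim$ depend only on $d,m,N,p$ and on smooth auxiliary functions that are fixed once and for all. In particular, they never depend on the parameters $K,L,\Lambda$ below.

\subsection{Approximation by polynomials}

We fix $\varrho\in C_0^\infty(B_1(0))$ with $\int\varrho\,dx=1$ and $\int x^\alpha\varrho\,dx=0$ for $1\le|\alpha|\le m-1$. For $r>0$ we denote by $w_r$ the spatial convolution of $w$ with $r^{-d}\varrho(\cdot/r)$.

\begin{lem}\label{lem:poly}
Let $(Z,|\cdot|)$ be a Banach space, $w\in W^{m,p}(\R^d,Z)$ and $0\le i\le m-1$. Then it holds:
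\begin{itemize}
\item[(i)] For all $x\in\R^d$ and $r>0$,
\begin{align}
r^i|\nabla^iw_r(x)-\nabla^iw_{r/2}(x)|&\lesssim r^m\fint_{B_r(x)}|\nabla^mw|,\label{eq:p1}\\
\fint_{B_r(x)}|w|&\lesssim\sum_{l=0}^{m-1}r^l|\nabla^lw_r(x)|+r^m\fint_{B_r(x)}|\nabla^mw|.\label{eq:p2}
\end{align}
\item[(ii)] For almost every $x$ and all $r>0$,
\begin{equation}\label{eq:p3}
r^i|\nabla^iw(x)-\nabla^iw_r(x)|+\fint_{B_r(x)}|w-T_xw|\lesssim r^mM|\nabla^mw|(x),
\end{equation}
where $T_xw$ is the Taylor polynomial of $w$ at $x$ of degree $m-1$.
\end{itemize}
\end{lem}

\begin{proof}
\textbf{ad (i)} Poincar\'e's inequality, whose usual proof applies to $Z$-valued functions, provides a polynomial $P$ of degree at most $m-1$ with $\fint_{B_r(x)}|w-P|\lesssim r^m\fint_{B_r(x)}|\nabla^mw|$. Since $P_\rho=P$, we have $r^i|\nabla^iw_\rho(x)-\nabla^iP(x)|\lesssim\fint_{B_r(x)}|w-P|$ for $\rho\in\{r/2,r\}$. Both estimates follow.

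\textbf{ad (ii)} At Lebesgue points of $w,\dots,\nabla^{m-1}w$ we sum \eqref{eq:p1} over the radii $2^{-l}r$, $l\ge0$. This bounds the first term. Consequently, $r^i|\nabla^i(P-T_xw)(x)|\lesssim r^mM|\nabla^mw|(x)$ for all $i$, which bounds the second term.
\end{proof}

\subsection{Parabolic content}

For $K,r>0$ and $z=(t,x)\in\R^{1+d}$ we set
\[
Q^K_r(z):=(t-K^{2-p}r^{mp},t+K^{2-p}r^{mp})\times B_r(x),\qquad Q_r(z):=Q^1_r(z).
\]
For fixed $K$ these cylinders are the balls of a metric for which Lebesgue measure is doubling. Thus, Vitali's covering lemma and the maximal theorem are available. For $f\ge0$ we define
\[
\cN f(z):=\sup_{r>0}\,r^{-d}\iint_{Q_r(z)}f .
\]

\begin{defn}[Parabolic content]
The \textbf{content of $E\subseteq\R^{1+d}$ at the level $K$}, denoted by $\cH_K(E)$, is the infimum of $K^2\sum_ir_i^d$ over all at most countable families of cylinders $Q^K_{r_i}(z_i)$ that cover $E$ up to a Lebesgue null set.
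\end{defn}

Clearly, $\cH_K$ is monotone and subadditive, and it vanishes on null sets.

\begin{prop}\label{prop:cont}
Let $q:=\min\{2,p\}$. Then it holds:
\begin{itemize}
\item[(i)] $\cH_1(\{\cN f>\gamma\})\le5^d\gamma^{-1}\iint f$ for all $0\le f\in L^1(\R^{1+d})$ and $\gamma>0$.
\item[(ii)] $\cH_{K/\Lambda}(E)\le2\Lambda^{-q}\,\cH_K(E)$ for all $\Lambda\ge1$.
\item[(iii)] Let $E$ be bounded and $\cH_1(E)<\mu<\infty$. Then there are functions $\omega:\R^{1+d}\to[0,1]$ and $W\ge0$ such that $\omega=0$ a.e.\ on $E$, $1-\omega$ has compact support, $|\nabla^i\omega|\lesssim W^i$ for $1\le i\le m$, and
\begin{gather}
\iint\big(|\partial_t\omega|+W^{mp}\big)\lesssim\mu,\qquad|\{\omega\ne1\}|\lesssim\mu^{1+mp/d},\label{eq:om1}\\
\fint_{B_r(x)}(1-\omega(t))\lesssim\cN(W^{mp})(t,x)\quad\text{for all }(t,x)\in\R^{1+d},\ r>0.\label{eq:om2}
\end{gather}
\end{itemize}
\end{prop}

\begin{proof}
\textbf{ad (i)} Each point of the set is the centre of a cylinder $Q_r$ with $\gamma r^d<\iint_{Q_r}f$. These radii are bounded, so Vitali's lemma gives the assertion.

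\textbf{ad (ii)} If $p\ge2$, then $Q_r^K(z)\subseteq Q_r^{K/\Lambda}(z)$. If $p<2$, then $Q_r^K(z)$ is covered up to a null set by at most $2\Lambda^{2-p}$ translates of $Q_r^{K/\Lambda}(z)$.

\textbf{ad (iii)} By Vitali's lemma there are disjoint cylinders $Q_i:=Q_{r_i}(z_i)$, all meeting $E$, such that $\sum_ir_i^d<\mu$ and the $Q_{5r_i}(z_i)$ cover $E$ up to a null set. Let $Q_i^*:=Q_{10r_i}(z_i)$. We choose $0\le\psi_i\in C_0^\infty(Q_i^*)$ with $\psi_i=1$ on $Q_{5r_i}(z_i)$, $|\nabla^l\psi_i|\lesssim r_i^{-l}$ and $|\partial_t\psi_i|\lesssim r_i^{-mp}$. Let $\Theta:\R\to[0,1]$ be smooth with $\Theta=1$ on $(-\infty,\frac12]$ and $\Theta=0$ on $[1,\infty)$. We define
\[
\omega:=\Theta\Big(\sum_i\psi_i\Big),\qquad W:=\sum_ir_i^{-1}\mathbf 1_{Q_i^*}.
\]
If $\widetilde M$ is the maximal operator over the cylinders $Q_r$, then $\iint W\phi\lesssim\sum_ir_i^{-1}\iint_{Q_i}\widetilde M\phi$ for all $\phi\ge0$. By duality and disjointness, $\iint W^{mp}\lesssim\sum_ir_i^{-mp}|Q_i|\lesssim\mu$. The bounds for $\nabla^i\omega$ and $\partial_t\omega$ follow from the chain rule for finite partial sums and persist in the limit. Moreover, $|\{\omega\ne1\}|\lesssim\sum_ir_i^{d+mp}\le\mu^{1+mp/d}$.

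To prove \eqref{eq:om2}, consider those $i$ for which $Q_i^*$ meets $\{t\}\times B_r(x)$. Let $R$ be the supremum of $r$ and of their radii. The corresponding $Q_i$ lie in $Q_{12R}(t,x)$. Summing over these $i$, we get
\[
\fint_{B_r(x)}(1-\omega(t))\lesssim R^{-d}\sum_ir_i^d\lesssim R^{-d}\iint_{Q_{12R}(t,x)}W^{mp}.
\]
Indeed, the first inequality is clear if $R=r$, and otherwise $\sum_ir_i^d\ge R^d$.
\end{proof}

\subsection{Evolution equations}

\begin{defn}\label{def:eq}
Let $u\in L^p(I,V)$, $u_0\in H$, $g\in\cL$, and let $\chi$ belong to $L^{p'}(I,V^*)$ or to $\cX^*$. We say that \textbf{$u$ solves $\partial_tu+g=\chi$ with initial value $u_0$} if for all $\varphi\in C_0^\infty([0,T)\times\Omega)^N$
\[
\int_I\int_\Omega(-u\cdot\partial_t\varphi+g\cdot\varphi)\,dx\,dt=\int_I\langle\chi,\varphi\rangle\,dt+\int_\Omega u_0\cdot\varphi(0)\,dx .
\]
\end{defn}

We consider operators $A(t):V\cap H\to(V\cap H)^*$ with the following properties, for almost every $t\in I$ and all $v\in V\cap H$:
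\begin{itemize}
\item[\textbf{(A.1)}] $A(t)$ is demi-continuous and pseudo-monotone, and $A(\cdot)v$ is Bochner measurable.
\item[\textbf{(A.2)}] $\|A(t)v\|_{(V\cap H)^*}\le\mathcal B(\|v\|_H)(\alpha(t)+\|v\|_V^{p-1})$, where $0\le\alpha\in L^{p'}(I)$ and $\mathcal B\ge0$ is non-decreasing.
\item[\textbf{(A.3)}] $\langle A(t)v,v\rangle\ge c_0\|v\|_V^p-c_1(t)\|v\|_H^2-c_2(t)$, where $c_0>0$ and $0\le c_1,c_2\in L^1(I)$.
\end{itemize}
We write $(\cA u)(t):=A(t)(u(t))$. The following is proved in \cite[Sections 3 and 4]{KR21}.

\begin{prop}\label{prop:KR}
If (A.1)--(A.3) are satisfied, then it holds:
\begin{itemize}
\item[(i)] $\cA$ maps bounded subsets of $\cX\cap\cY$ into bounded subsets of $\cX^*$.
\item[(ii)] Let $u_n\to u$ weakly in $\cX$ and weakly-$*$ in $\cY$, and let $u_n(t)\rightharpoonup u(t)$ in $H$ for almost every $t$. If $\limsup_{n\to\infty}\langle\cA u_n,u_n-u\rangle_\cX\le0$, then $\cA u_n\rightharpoonup\cA u$ in $\cX^*$.
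\item[(iii)] For all $u_0\in H$ and $f\in\cX^*$ there is $u\in\cX\cap C^0(\overline I,H)$ with $\frac{du}{dt}+\cA u=f$ in $\cX^*$ and $u(0)=u_0$.
\end{itemize}
\end{prop}

\section{Cut-off in space and truncation in space-time}\label{sec:3}

We begin with cut-off functions near $\partial\Omega$ that do not depend on time. For a single function in $W^{m,p}_0(\Omega)$ they are provided by Netrusov's theorem \cite{Net92}, \cite[Chapter 10]{AH96}. We follow his idea of adding up, over all scales, quotients of the local size of the derivatives and the local size of the function.

\begin{prop}\label{prop:net}
Let $J$ be an interval and $u\in L^p(J,V)$. Then there are $\zeta_n\in C_0^\infty(\Omega)$ with $0\le\zeta_n\le1$ such that $\zeta_n^2u\to u$ almost everywhere in $J\times\Omega$ and weakly in $L^p(J,V)$.
\end{prop}

\begin{proof}
We may assume $u\ne0$. We regard $u$ as an element of $W^{m,p}(\R^d,Z)$ with $Z:=L^p(J)^N$, and in this proof $|\cdot|$ also denotes the norm of $Z$. By density we can write $u=\sum_\nu\varphi^\nu$ with $\varphi^\nu\in C_0^\infty(J\times\Omega)^N$ and $\sum_\nu\|\varphi^\nu\|_{L^p(J,V)}<\infty$. Then $f:=\sum_\nu|\nabla^m\varphi^\nu|\in L^p(\R^d)$ and $|\nabla^mu|\le f$. For $l\in\mathbb Z$ we write $[f]_l(x)$ for the mean value of $f$ over $B_{2^{-l}}(x)$.

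\step{1. Construction:}
Let $\kappa_j(x):=2^{jd}(1+|2^jx|^2)^{-(d+m+1)/2}$. Then $|\nabla^i\kappa_j|\lesssim2^{ji}\kappa_j$ for $i\le m$, and for $\phi\ge0$
\begin{equation}\label{eq:kappa}
[\phi]_j\lesssim\kappa_j*\phi\lesssim\sum_{l\le j}2^{(l-j)(m+1)}[\phi]_l\lesssim M\phi .
\end{equation}
Let $\hat f_l(x)$ be the supremum of $[f]_l$ over the dyadic cube of side $2^{-l}$ containing $x$, and let $f_j^*:=\sup_{l\le j}\hat f_l$. The function $f_j^*$ is finite, constant on dyadic cubes of side $2^{-j}$, and $f_j^*\lesssim Mf$. We fix $j_0\in\mathbb N$ and set $\delta_{j_0}:=f^*_{j_0}$ and $\delta_j:=f_j^*-f_{j-1}^*$ for $j>j_0$. For $j\ge j_0$ we define the smooth functions
\[
a_j:=\kappa_j*|u|>0,\qquad e_j:=\kappa_j*\delta_j,\qquad\eta_j:=2^{-jm}e_j/a_j .
\]
For $i\le m$ they satisfy
\begin{equation}\label{eq:eta}
|\nabla^i\eta_j|\lesssim2^{ji}\eta_j,\qquad\delta_j\lesssim e_j=2^{jm}\eta_ja_j,\qquad[f]_j\le\sum_{n=j_0}^j\delta_n .
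\end{equation}
Let $e:=\sum_{j\ge j_0}e_j$. For $\phi\ge0$ we have $\int e\phi=\sum_j\int\delta_j\,(\kappa_j*\phi)\lesssim\int Mf\,M\phi$. Hence, $\|e\|_p\lesssim\|f\|_p$, uniformly in $j_0$.

\step{2. Lower bound outside $\Omega$:}
We show that there is $\eps_0\in(0,1]$, depending only on $d,m,N$, such that
\begin{equation}\label{eq:low}
\sum_{j\ge j_0}\eta_j(x)>\eps_0\quad\text{for all }x\notin\Omega .
\end{equation}
Suppose that this fails at some $x\notin\Omega$. In this step all functions are evaluated at $x$, and $C$ denotes finite constants that may depend on all the data. For $0\le i\le m-1$ let $\pi_{i,j}:=\sum_\nu|\nabla^i(\varphi^\nu)_{2^{-j}}(x)|<\infty$. Each $\varphi^\nu$ vanishes near $x$. Summing \eqref{eq:p1} over the scales $l\ge j$, or over the scales between $j_0$ and $j$, we obtain
\begin{alignat}{2}
\pi_{i,j}&\lesssim\sum_{l\ge j}2^{l(i-m)}[f]_l&&\quad\text{for }j\in\mathbb Z,\label{eq:in}\\
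\pi_{i,j}&\lesssim C+\sum_{l=j_0}^j2^{l(i-m)}[f]_l&&\quad\text{for }j\ge j_0.\notag
\end{alignat}
Let $\tau_n:=2^{-nm}\delta_n$, so that $\tau_n\lesssim\eta_na_n$. Inserting the last inequality of \eqref{eq:eta}, we get for $j\ge j_0$
\[
2^{-ji}\pi_{i,j}\lesssim\sum_{n=j_0}^j2^{(n-j)m}\tau_n+\sum_{n>j}2^{(n-j)i}\tau_n,\qquad
2^{-ji}\pi_{i,j}\lesssim C2^{-ji}+\sum_{n=j_0}^j2^{(n-j)i}\tau_n .
\]
Let $k\le m$ be an integer. In \eqref{eq:p2} we use the first of these bounds for $i<k$ and the second for $i\ge k$. Since also $2^{-jm}[f]_j\le\sum_{n=j_0}^j2^{(n-j)m}\tau_n$, this yields
\[
2^{jk}[\,|u|\,]_j\lesssim C+\sum_{n\ge j_0}\min\{1,2^{j-n}\}\,2^{nk}\tau_n\quad\text{for }j\ge j_0 .
\]
The right-hand side is non-decreasing in $j$, and $[\,|u|\,]_l\le C$ for $l<j_0$. Thus, \eqref{eq:kappa} shows that $\alpha_j:=2^{jk}a_j$ satisfies
\begin{equation}\label{eq:alpha}
\alpha_j\le C+c\sum_{n\ge j_0}\min\{1,2^{j-n}\}\,\eta_n\alpha_n\quad\text{for }j\ge j_0 .
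\end{equation}
Assume that $a_j=O(2^{-j(k-1)})$ as $j\to\infty$. Then $\beta_\ell:=\sup_{j\ge j_0}\alpha_j/(1+2^{j-\ell})$ is finite for every $\ell\in\mathbb N$. Because $\min\{1,2^{j-n}\}(1+2^{n-\ell})\le1+2^{j-\ell}$, we infer from \eqref{eq:alpha} that $\beta_\ell\le C+c\eps_0\beta_\ell$. If $c\eps_0\le\frac12$, then $\beta_\ell\le2C$, and $\ell\to\infty$ gives $a_j=O(2^{-jk})$. H\"older's inequality provides the starting point $a_j=O(2^{jd})$. By induction on $k$ we arrive at $a_j=O(2^{-jm})$.

Consequently, $D:=\sum_{n\ge j_0}\delta_n\lesssim\sum_{n\ge j_0}2^{nm}\eta_na_n$ is finite. We have $[f]_l\le D$ for all $l\in\mathbb Z$. Hence, \eqref{eq:in}, \eqref{eq:p2} and \eqref{eq:kappa} imply $a_j\lesssim2^{-jm}D$, and therefore $D\le c\eps_0D$. For small $\eps_0$ this forces $D=0$ and $a_j=0$, a contradiction.

\step{3. Estimate of the product:}
By \eqref{eq:low} and compactness there is $j_1$ such that $\eta:=\sum_{j=j_0}^{j_1}\eta_j>\eps_0$ on $\overline{B_{2j_0}(0)}\setminus\Omega$. Let $\Theta$ be as in the proof of Proposition~\ref{prop:cont}, and fix $\vartheta\in C_0^\infty(B_2(0))$ with $0\le\vartheta\le1$ and $\vartheta=1$ on $B_1(0)$. Then
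\[
\zeta_{j_0}:=\vartheta(\cdot/j_0)\,\Theta(\eta/\eps_0)\in C_0^\infty(\Omega).
\]
Let $\xi:=\Theta(\eta/\eps_0)^2$ and $1\le i\le m$, and let all sums run over $j_0\le j\le j_1$. On $\{\eta\le1\}$ H\"older's inequality gives $\sum_j2^{jl}\eta_j\le(\sum_j2^{ji}\eta_j)^{l/i}$ for $1\le l\le i$. The chain rule and \eqref{eq:eta} thus yield $|\nabla^i\xi|\lesssim\mathbf 1_{\{\eta\le1\}}\sum_j2^{ji}\eta_j$. By \eqref{eq:p3} and \eqref{eq:kappa}, we have $|\nabla^{m-i}u|\lesssim2^{j(m-i)}a_j+2^{-ji}Mf$ for every $j$. Altogether,
\[
|\nabla^i\xi|\,|\nabla^{m-i}u|\lesssim\mathbf 1_{\{\eta\le1\}}\sum_j\big(e_j+\eta_jMf\big)\le e+Mf .
\]
Hence, $\|\nabla^m(\xi u)\|_p\lesssim\|f\|_p$. Since $|\xi u|\le|u|$, the sequence $(\zeta_{j_0}^2u)_{j_0\in\mathbb N}$ is bounded in $L^p(J,V)$.

\step{4. Passage to the limit:}
At every Lebesgue point $x$ of $|u|$ with $|u|(x)>0$ we have $a_*(x):=\inf_{j\ge0}(\kappa_j*|u|)(x)>0$ and $\eta(x)\le2^{-j_0m}e(x)/a_*(x)$. The $L^p$-norms of the functions $2^{-j_0m}e$ are summable in $j_0$, so these functions tend to zero almost everywhere. Thus, $\zeta_{j_0}^2u\to u$ almost everywhere as $j_0\to\infty$. Together with step 3 this implies the weak convergence.
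\end{proof}

Proposition~\ref{prop:net} will reduce the main theorem to the following situation.

\begin{defn}[Admissible triple]
Let $u\in L^p(\R,W^{m,p}(\R^d)^N)$ have compact support in $\R^{1+d}$, let $G\in L^{p'}(\R^{1+d})$ be tensor-valued, and let $g\in L^1(\R^{1+d})^N$. We call $(u,G,g)$ \textbf{admissible} if $h:=(g\cdot u)^-\in L^1(\R^{1+d})$ and
\[
\iint\big(-u\cdot\partial_t\varphi+g\cdot\varphi+G:\nabla^m\varphi\big)=0\quad\text{for all }\varphi\in C_0^\infty(\R^{1+d})^N .
\]
Given $L\ge1$, we set $\Phi:=L\,M|\nabla^mu|\in L^p(\R^{1+d})$ and define the \textbf{exceptional set at the level $K>0$} by
\[
E_K:=\bigcup_{i=1}^{m-1}\Big\{z\in\supp u\;\Big|\;|\nabla^iu(z)|>(K+|u(z)|)\,(\Phi(z)/K)^{i/m}\Big\}.
\]
Moreover, we set $\eps(K):=\iint_{\{|u|\ge K\}}(\Phi^p+|G|^{p'}+h)$.
\end{defn}

For the rest of this section $(u,G,g)$ is admissible. Note that $\eps(K)$ decreases to zero as $K\to\infty$. For all Lebesgue points $s,t$ of $u:\R\to L^p(\R^d)^N$ we have
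\begin{equation}\label{eq:inc}
\int(u(t)-u(s))\cdot\varphi\,dx=-\int_s^t\!\!\int\big(g\cdot\varphi+G:\nabla^m\varphi\big)\,dx\,d\tau .
\end{equation}
This holds for $\varphi\in C_0^\infty(\R^d)^N$ and, by mollification, for all bounded $\varphi\in W^{m,p}(\R^d)^N$ with compact support.

\begin{rmk}[Scaling]\label{rmk:scal}
The triple $(K^{-1}u,K^{1-p}G,K^{1-p}g)(K^{2-p}t,x)$ is again admissible. Under this change of variables $E_K$ and $E_{K/\Lambda}$ become its exceptional sets at the levels $1$ and $1/\Lambda$, and $\cH_K$ becomes $K^2\cH_1$. The integrals of $|\nabla^mu|^p$, $\Phi^p$, $|G|^{p'}$ and $h$ are multiplied by $K^{-2}$, whereas the integral of $|g|$ is multiplied by $K^{-1}$.
\end{rmk}

\begin{lem}\label{lem:inc}
Let $w(t):=u(t+\delta)-u(t)$. Then $\iint\min\{|w|^2,|w|\}=o(\delta)$ as $\delta\searrow0$.
\end{lem}

\begin{proof}
Let $\bar g(t)$ and $\bar G(t)$ be the mean values of $g$ and $G$ over $(t,t+\delta)$. We estimate $w-w_r$ by \eqref{eq:p3} and $w_r$ by \eqref{eq:inc}. Almost everywhere and for all $r>0$ this gives
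\begin{equation}\label{eq:w}
|w|\lesssim r^mM|\nabla^mw|+\delta r^{-m}M|\bar G|+\delta|\bar g_r| .
\end{equation}
Using $|\bar g_r|\lesssim M|\bar g|$ and minimizing in $r$, we find
\[
\min\{1,|w|^2\}\lesssim\delta\,M|\nabla^mw|\,M|\bar G|+\min\{1,(\delta M|\bar g|)^2\}.
\]
The integral of the first term is $o(\delta)$, because $\nabla^mw\to0$ in $L^p$. For the second we write $g=g_1+g_2$ with $g_1\in L^2$ and $\|g_2\|_1$ arbitrarily small. The $L^2$-estimate and the weak $L^1$-estimate for $M$ bound its integral by $c\delta^2\|g_1\|_2^2+c\delta\|g_2\|_1$. Hence, $\iint\min\{1,|w|^2\}=o(\delta)$. In particular, $U:=\{|w|>1\}$ has measure $o(\delta)$. Now \eqref{eq:w} with $r^{mp}=\delta$ yields
\[
\iint_U|w|\lesssim\delta^{1/p}|U|^{1/p'}\|\nabla^mu\|_p+\delta^{1/p'}|U|^{1/p}\|G\|_{p'}+\delta\iint_U|g|+\delta\|\bar g_r-g\|_1=o(\delta).\qedhere
\]
\end{proof}

Next we show that the equation can be renormalized away from the exceptional set.

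\begin{lem}[Chain rule]\label{lem:chain}
Let $\omega$ and $W$ be given by Proposition~\ref{prop:cont}~(iii) for $E=E_1$. Let $S\in C^\infty(\R^N)$ have a compactly supported gradient $S'$, and set $v:=\omega S'(u)$. Then it holds:
\begin{itemize}
\item[(i)] $|\nabla^iv|\lesssim(W^m+\Phi)^{i/m}\,\mathbf 1_{\{u\in\supp S'\}}$ for $0\le i\le m$.
\item[(ii)] For all $\psi\in C_0^\infty(\R^{1+d})$,
\begin{equation}\label{eq:chain}
\iint S(u)\,\partial_t(\omega\psi)=\iint\big(\psi\,g\cdot v+G:\nabla^m(\psi v)\big).
\end{equation}
\end{itemize}
\end{lem}

\begin{proof}
\textbf{ad (i)} Formally, $\nabla^iv$ is a sum of terms $\nabla^l\omega\,S^{(1+n)}(u)\nabla^{i_1}u\cdots\nabla^{i_n}u$ with $l+i_1+\dots+i_n=i$. These vanish almost everywhere on $\{\omega=0\}$ and on $\{u\notin\supp S'\}$. Almost every other point lies outside $E_1$ and satisfies $|u|\lesssim1$ and $|\nabla^mu|\le\Phi$. Thus, $|\nabla^ku|\lesssim\Phi^{k/m}$ there for $1\le k\le m$. So the formal derivatives obey the stated bound and are locally in $L^p$.

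They are the weak derivatives, by induction on $i$. Indeed, for almost every $t$ and $i\le m-1$, every factor of the above terms has a representative that is locally absolutely continuous on almost all lines parallel to the axes. The same then holds for their sum, and its classical partial derivatives are the locally integrable formal derivatives of order $i+1$.

\textbf{ad (ii)} Since $S$ is bounded and $\partial_t(\omega\psi)\in L^1$, we have
\[
\frac1\delta\iint\omega\psi\,\big(S(u+w)-S(u)\big)\to-\iint S(u)\,\partial_t(\omega\psi)\quad(\delta\searrow0),
\]
with $w$ as in Lemma~\ref{lem:inc}. Moreover, $|S(u+w)-S(u)-S'(u)\cdot w|\lesssim\min\{|w|^2,|w|\}$. By that lemma, the left-hand side differs by $o(1)$ from
\[
\frac1\delta\iint\psi v\cdot w=-\iint\big(\psi\,\bar g\cdot v+\bar G:\nabla^m(\psi v)\big).
\]
Here we used \eqref{eq:inc} with $\varphi=(\psi v)(t)$, which is allowed by (i). Finally, $\bar g\to g$ in $L^1$ and $\bar G\to G$ in $L^{p'}$.
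\end{proof}

The next proposition is the central step of the paper.

\begin{prop}[Size of the exceptional set]\label{prop:size}
There are constants $L_0,c_*\ge1$, depending only on $d,m,N,p$, such that it holds:
\begin{itemize}
\item[(i)] If $L\ge L_0$, then $\cH_K(E_K)\lesssim\iint(|\nabla^mu|^p+|G|^{p'}+K|g|)$ for all $K>0$.
\item[(ii)] If $\Lambda\ge3^m$ and $L\ge L_0\Lambda^m$, then $\cH_K(E_{K/\Lambda})\le c_*\big(\cH_K(E_K)+\eps(K)\big)$ for all $K>0$.
\item[(iii)] There is $L$, depending only on $d,m,N,p$, such that $\cH_K(E_K)\le\eps(K)$ for all $K>0$.
\end{itemize}
\end{prop}

\begin{proof}
For $m=1$ the exceptional sets are empty, so let $m\ge2$. In (i) and (ii) we may assume $K=1$ by Remark~\ref{rmk:scal}. We abbreviate $F:=M|\nabla^mu|$.

\textbf{ad (i)} Let $f:=|\nabla^mu|^p+|G|^{p'}+|g|$. By Proposition~\ref{prop:cont}~(i) it suffices to show that almost no point $z=(t,x)$ with $\cN f(z)\le1$ lies in $E_1$. For such a point we set
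\[
\Gamma(s,r):=\sum_{i=1}^{m-1}r^i|\nabla^iu_r(s,x)| .
\]
For almost every $s$ with $|s-t|<r^{mp}$ and for $\rho\in\{r/2,r\}$, we obtain from \eqref{eq:inc} and Young's inequality
\[
|\Gamma(t,\rho)-\Gamma(s,\rho)|\lesssim r^{-d}\iint_{Q_r(z)}\big(|g|+r^{-m}|G|\big)\lesssim1 .
\]
Since $\Gamma$ contains no term of order zero, \eqref{eq:p1} gives
\[
\Gamma(s,r/2)\le\tfrac12\Gamma(s,r)+cr^m\fint_{B_r(x)}|\nabla^mu(s)| .
\]
The mean value in $s$ of the last term is at most $c\,\cN f(z)^{1/p}\le c$. Hence, $\Gamma(t,r/2)\le\frac12\Gamma(t,r)+c$ for all $r>0$. As $\Gamma(t,r)\to0$ for $r\to\infty$, it follows that $\Gamma(t,r)\le2c$ for all $r$. By \eqref{eq:p3}, we get $|\nabla^iu(z)|\lesssim r^{-i}+r^{m-i}F(z)$ for all $r>0$ and $1\le i\le m-1$. Minimizing in $r$ yields $|\nabla^iu(z)|\lesssim F(z)^{i/m}$. Thus, $z\notin E_1$ if $L_0$ is large enough.

\textbf{ad (ii)} By (i) we can choose a finite $\mu>\cH_1(E_1)$. Let $\omega$ and $W$ be the corresponding functions from Proposition~\ref{prop:cont}~(iii). The argument has four steps.

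\step{1. The truncated equation:}
We fix a smooth, radial and radially non-increasing function $S$ with $S(s)=1$ for $|s|\le1$ and $S(s)=0$ for $|s|\ge2$. Then $S'(s)=-\sigma(s)s$ with $0\le\sigma\lesssim\mathbf 1_{\{1\le|s|\le2\}}$. We set $y:=\omega S(u)$, $v:=\omega S'(u)$ and
\[
f_0:=|\partial_t\omega|+W^{mp}+\mathbf 1_{\{|u|\ge1\}}\big(\Phi^p+|G|^{p'}+h\big).
\]
In \eqref{eq:chain} we take $\psi=1$ near $\supp u\cup\supp(1-\omega)$. Then $\iint y\,\partial_t\psi=\iint\partial_t\psi=0$, so Lemma~\ref{lem:chain}~(i) and Young's inequality give $|\iint g\cdot v|\lesssim\iint f_0$. On the other hand, $g\cdot v=-\omega\sigma(u)\,g\cdot u\le cf_0$ pointwise. These two facts imply $\iint|g\cdot v|\lesssim\iint f_0$. Thus, by \eqref{eq:om1}, the function $f:=f_0+|g\cdot v|$ satisfies
\begin{equation}\label{eq:f}
\iint f\lesssim\mu+\eps(1).
\end{equation}
We will show that
\begin{equation}\label{eq:goal}
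\cN f(z)\gtrsim1\quad\text{for almost every }z\in E_{1/\Lambda}\setminus E_1 .
\end{equation}
Assertion (ii) then follows from Proposition~\ref{prop:cont}~(i) and \eqref{eq:f} by letting $\mu\searrow\cH_1(E_1)$.

\step{2. Shape of $u$ near an exceptional point:}
Let $z=(t,x)\in E_{1/\Lambda}\setminus E_1$. We may assume that \eqref{eq:p3} holds for $u(t)$ at $x$ and that $t$ is a Lebesgue point of $1-y:\R\to L^1(\R^d)$. For some $1\le i\le m-1$ we have at the point $z$
\[
(\Lambda^{-1}+|u|)(\Lambda\Phi)^{i/m}<|\nabla^iu|\le(1+|u|)\,\Phi^{i/m}.
\]
Since $\Lambda^{i/m}\ge3$, this implies $|u(z)|\le\frac12$ and $|\nabla^iu(z)|>\Lambda^{-1}\Phi(z)^{i/m}$. We define $\rho>0$ by $\max_{1\le l\le m-1}\rho^l|\nabla^lu(z)|=1$. Then $\rho^m\Phi(z)\le\Lambda^m$, and so
\begin{equation}\label{eq:small}
\rho^mF(z)\le L_0^{-1}.
\end{equation}
Let $P:=T_xu(t)$. The polynomial $P(x+\rho\,\cdot)$ belongs to the compact set of polynomials $\tilde P$ of degree at most $m-1$ with $|\tilde P(0)|\le\frac12$ and $\max_{1\le l\le m-1}|\nabla^l\tilde P(0)|=1$. Each of them is non-constant, hence unbounded. By compactness there is $R\ge1$, depending only on $d,m,N$, such that $B_r(x)$ with $r:=R\rho$ contains two balls $B^1,B^2$ of radius $\rho/R$ with
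\[
|P|\le\tfrac34\ \text{ on }B^1,\qquad|P|\ge3\ \text{ on }B^2 .
\]
Consequently, $S(u(t))\ge1-4|u(t)-P|$ on $B^1$ and $S(u(t))\le|u(t)-P|$ on $B^2$.

For $n=1,2$ we choose $0\le\psi_n\in C_0^\infty(B^n)$ with $\int\psi_n\,dx=1$ and $|\nabla^l\psi_n|\lesssim r^{-d-l}$ for $l\le m$. By \eqref{eq:p3} and \eqref{eq:small}, we have $\int\psi_n|u(t)-P|\,dx\le cL_0^{-1}\le\frac1{20}$ if $L_0$ is large enough. For $\psi:=\psi_1-\psi_2$ we conclude, using \eqref{eq:om2},
\begin{equation}\label{eq:osc}
\int\psi\,y(t)\,dx\ge\frac34-\int\psi_1(1-\omega(t))\,dx\ge\frac34-c\,\cN f(z).
\end{equation}

\step{3. Oscillation in time:}
By \eqref{eq:chain}, we have in the sense of distributions
\[
\frac d{ds}\int\psi\,y\,dx=\int\big(\psi S(u)\,\partial_t\omega-\psi\,g\cdot v-G:\nabla^m(\psi v)\big)\,dx .
\]
Lemma~\ref{lem:chain}~(i) shows that $|\nabla^m(\psi v)|\lesssim r^{-d}(r^{-m}+W^m+\Phi)\mathbf 1_{\{|u|\ge1\}}$. For almost every $s$ with $|s-t|<r^{mp}$, the inequalities of Young and H\"older therefore yield
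\begin{equation}\label{eq:time}
\Big|\int\psi\,(y(t)-y(s))\,dx\Big|\lesssim r^{-d}\iint_{Q_r(z)}\big(f+r^{-m}f^{1/p'}\big)\lesssim\cN f(z)+\cN f(z)^{1/p'}.
\end{equation}

\step{4. Oscillation in space:}
Since $\omega$ vanishes on $E_1$, we have $|\nabla y|\lesssim W+\Phi^{1/m}\mathbf 1_{\{|u|\ge1\}}\lesssim f^{1/(mp)}$. As $\psi$ has mean value zero, the inequalities of Poincar\'e and H\"older give
\begin{equation}\label{eq:space}
\fint_{t-r^{mp}}^{t+r^{mp}}\Big|\int\psi\,y(s)\,dx\Big|\,ds\lesssim r\Big(r^{-d-mp}\iint_{Q_r(z)}f\Big)^{1/(mp)}\le\cN f(z)^{1/(mp)}.
\end{equation}
From \eqref{eq:osc}--\eqref{eq:space} we get $1\lesssim\cN f(z)+\cN f(z)^{1/p'}+\cN f(z)^{1/(mp)}$. This proves \eqref{eq:goal}.

\textbf{ad (iii)} Since $q=\min\{2,p\}>1$ and $c_*$ depends neither on $\Lambda$ nor on $L$, we can fix $\Lambda\ge3^m$ with $2c_*\Lambda^{-q}\le(2\Lambda)^{-1}$. Then we set $L:=L_0\Lambda^m$ and $\beta(K):=\cH_K(E_K)$. Proposition~\ref{prop:cont}~(ii) and assertion (ii) at the level $\Lambda K$ imply
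\[
\beta(K)\le2\Lambda^{-q}\,\cH_{\Lambda K}(E_K)\le(2\Lambda)^{-1}\big(\beta(\Lambda K)+\eps(\Lambda K)\big).
\]
As $\eps$ is non-increasing, iteration gives $\beta(K)\le(2\Lambda)^{-n}\beta(\Lambda^nK)+\eps(K)$ for all $n\in\mathbb N$. By (i), $\beta(\Lambda^nK)=O(\Lambda^n)$, so the first term vanishes as $n\to\infty$.
\end{proof}

\begin{prop}\label{prop:core}
If $(u,G,g)$ is admissible, then $g\cdot u\in L^1(\R^{1+d})$ and $\iint(g\cdot u+G:\nabla^mu)=0$.
\end{prop}

\begin{proof}
We fix $L$ as in Proposition~\ref{prop:size}~(iii) and set $\mu_K:=\eps(K)+K^{-1}$. Let $\sigma\in C_0^\infty(\R^N)$ be radial with $0\le\sigma\le1$ and $\sigma=1$ near the origin. Let $S$ be the radial function with $S(0)=0$ and $S'(s)=\sigma(s)s$. We apply Proposition~\ref{prop:cont}~(iii) with $\mu=K^{-2}\mu_K$, and then Lemma~\ref{lem:chain}, to the rescaled triple of Remark~\ref{rmk:scal}. In \eqref{eq:chain} we take $\psi=1$ near the support of the rescaled function. Scaling back, we obtain functions $0\le\omega_K\le1$ and $v_K:=\omega_K\sigma(u/K)u$ with
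\begin{gather*}
|\{\omega_K\ne1\}|\lesssim K^{2-p}(K^{-2}\mu_K)^{1+mp/d},\qquad\iint|\nabla^mv_K|^p\lesssim\mu_K+\iint\Phi^p,\\
\Big|\iint\big(g\cdot v_K+G:\nabla^mv_K\big)\Big|=K^2\Big|\iint S(u/K)\,\partial_t\omega_K\Big|\lesssim\mu_K .
\end{gather*}
Note that $\mu_K\to0$. Along a sequence $K\to\infty$, the factors $\omega_K\sigma(u/K)\in[0,1]$ thus tend to $1$ almost everywhere. Hence, $v_K\to u$ and $\nabla^mv_K\rightharpoonup\nabla^mu$ in $L^p$, so that $\iint g\cdot v_K\to-\iint G:\nabla^mu$. Since $g\cdot v_K\ge-h$, Fatou's lemma shows that $g\cdot u\in L^1$. Dominated convergence now gives the identity.
\end{proof}

\section{Integration by parts formula and existence theorem}\label{sec:4}

\begin{thm}[Main theorem]\label{thm:main}
Let $\Omega\subseteq\R^d$ be open, $m,N\ge1$ and $1<p<\infty$. Let $u_0\in H$, $\chi\in L^{p'}(I,V^*)$ and $g\in\cL$, and let $u\in L^p(I,V)$ solve $\partial_tu+g=\chi$ with initial value $u_0$. If $(g\cdot u)^-\in L^1(I\times\Omega)$, then $g\cdot u\in L^1(I\times\Omega)$, the function $u$ has a representative in $C^0(\overline I,H)$ with $u(0)=u_0$, and for all $t\in\overline I$
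\begin{equation}\label{eq:energy}
\frac12\|u(t)\|_H^2+\int_0^t\!\!\int_\Omega g\cdot u\,dx\,ds=\frac12\|u_0\|_H^2+\int_0^t\langle\chi,u\rangle\,ds .
\end{equation}
\end{thm}

\begin{rmk}\label{rmk:X}
If $u\in\cX$, the theorem also holds for $\chi\in\cX^*$. Indeed, the Hahn--Banach theorem gives $\chi=\chi_1+\chi_2$ with $\chi_1\in L^{p'}(I,V^*)$ and $\chi_2\in L^{p'}(I,H)$. Since $\chi_2\cdot u$ is integrable, we may replace $(g,\chi)$ by $(g-\chi_2,\chi_1)$.
\end{rmk}

For problem \eqref{eq:P} we consider functions $b:I\times\Omega\times\R^N\to\R^N$ with the following properties, for almost every $(t,x)$ and all $s\in\R^N$:
\begin{itemize}
\item[\textbf{(B.1)}] $b$ is a Carath\'eodory function.
\item[\textbf{(B.2)}] $b(t,x,s)\cdot s\ge-\lambda(t,x)$, where $0\le\lambda\in L^1(I\times\Omega)$.
\item[\textbf{(B.3)}] For every $\delta>0$ there is $h_\delta\in\cL$ with $|b(t,x,s)|\le\delta|b(t,x,s)\cdot s|+h_\delta(t,x)$.
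\end{itemize}
For $N=1$, condition (B.3) merely says that $\sup_{|s|\le k}|b(\cdot,\cdot,s)|\in\cL$ for every $k$. In particular, it does not restrict the growth of $b$.

A \textbf{weak solution} of \eqref{eq:P} is a function $u\in\cX\cap\cY$ such that $b(u):=b(\cdot,\cdot,u)\in\cL$ and $u$ solves $\partial_tu+b(u)=f-\cA u$ with initial value $u_0$. The integrability of $b(u)\cdot u$ is not part of this definition.

\begin{cor}\label{cor:main}
Assume (A.1)--(A.3) and (B.1)--(B.3), and let $u_0\in H$ and $f\in\cX^*$. Then it holds:
\begin{itemize}
\item[(i)] Every weak solution $u$ of \eqref{eq:P} belongs to $C^0(\overline I,H)$, has $b(u)\cdot u\in L^1(I\times\Omega)$, and satisfies \eqref{eq:energy} with $g=b(u)$ and $\chi=f-\cA u$.
\item[(ii)] Problem \eqref{eq:P} has a weak solution.
\item[(iii)] Suppose that there is $0\le c_3\in L^1(I)$ such that
\begin{align*}
\langle A(t)v-A(t)\tilde v,v-\tilde v\rangle&\ge-c_3(t)\|v-\tilde v\|_H^2,\\
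(b(t,x,s)-b(t,x,\tilde s))\cdot(s-\tilde s)&\ge-c_3(t)|s-\tilde s|^2
\end{align*}
for almost every $(t,x)$, all $v,\tilde v\in V\cap H$ and all $s,\tilde s\in\R^N$. Then weak solutions $u,\tilde u$ with right-hand side $f$ and initial values $u_0,\tilde u_0$ satisfy
\[
\|u(t)-\tilde u(t)\|_H\le\exp\Big(2\int_0^tc_3\,ds\Big)\|u_0-\tilde u_0\|_H\quad\text{for all }t\in\overline I .
\]
In particular, the weak solution is unique.
\end{itemize}
\end{cor}

\begin{proof}[Proof (of Theorem~\ref{thm:main})]
\leavevmode
\step{0. Extension to negative times:}
Let $A_0:V\to V^*$ be given by
\[
\langle A_0v,\tilde v\rangle:=\sum_{i=0}^m\int_\Omega|\nabla^iv|^{p-2}\nabla^iv:\nabla^i\tilde v\,dx .
\]
This operator is monotone and continuous, and it satisfies (A.1)--(A.3). For every $a\in H$, Proposition~\ref{prop:KR}~(iii) provides $w^a\in L^p(I,V)\cap C^0(\overline I,H)$ with $w^a(0)=a$ and $\partial_tw^a=-A_0w^a\in L^{p'}(I,V^*)$. For $t\in(-T,0)$ we define $u(t):=w^{u_0}(-t)$, $\chi(t):=A_0w^{u_0}(-t)$ and $g(t):=0$. With $T_1:=T$ and $J:=(-T,T_1)$ we then have
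\begin{equation}\label{eq:ext}
\begin{gathered}
\partial_tu+g=\chi\ \text{ in }\mathcal D'(J\times\Omega),\qquad u\in L^p(J,V)\cap C^0([-T,0],H),\\
\chi\in L^{p'}(J,V^*),\qquad g\in L^1_\loc(J\times\Omega)^N,\qquad(g\cdot u)^-\in L^1(J\times\Omega).
\end{gathered}
\end{equation}
Steps 1 and 2 use nothing but \eqref{eq:ext}, for an arbitrary $T_1>0$.

\step{1. Localization:}
Let $\theta\in C_0^\infty(J)$ be such that $(\theta\theta')^+|u|^2\in L^1(J\times\Omega)$. Let $\zeta\in C_0^\infty(\Omega)$, and let $B$ be a ball containing $\supp\zeta$. By the Hahn--Banach theorem there are $G,g_0\in L^{p'}(J\times B)$, which we extend by zero, such that
\[
\int_J\theta\,\langle\chi,\zeta\varphi\rangle\,dt=-\iint\big(G:\nabla^m\varphi+g_0\cdot\varphi\big)\quad\text{for all }\varphi\in L^p(\R,W^{m,p}(\R^d)^N).
\]
We set $\tilde u:=\theta\zeta u$ and $\tilde g:=\theta\zeta g-\theta'\zeta u+g_0\in L^1(\R^{1+d})^N$. The function
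\[
\tilde g\cdot\tilde u=\zeta^2\big(\theta^2g\cdot u-\theta\theta'|u|^2\big)+g_0\cdot\tilde u
\]
has an integrable negative part. Testing \eqref{eq:ext} with $\theta\zeta\varphi$, we see that $(\tilde u,G,\tilde g)$ is admissible. Proposition~\ref{prop:core} yields
\[
\int_J\int_\Omega\zeta^2\big(\theta^2g\cdot u-\theta\theta'|u|^2\big)\,dx\,dt=\int_J\theta^2\langle\chi,\zeta^2u\rangle\,dt .
\]
We insert the functions $\zeta_n$ from Proposition~\ref{prop:net}. The right-hand sides converge. Both $\theta^2g\cdot u$ and $-\theta\theta'|u|^2$ have integrable negative parts, so both are integrable by Fatou's lemma. By dominated convergence,
\begin{equation}\label{eq:theta}
\int_J\int_\Omega\big(\theta^2g\cdot u-\theta\theta'|u|^2\big)\,dx\,dt=\int_J\theta^2\langle\chi,u\rangle\,dt .
\end{equation}

\step{2. The energy at almost every time:}
Since $u\in C^0([-T,0],H)$, step 1 applies to every $\theta\ge0$ with $\theta'\le0$ on $[-T/2,T_1)$. Let $0<t_1<T_1$. Choosing $\theta\theta'<0$ on $[0,t_1]$, we find $u\in L^2((0,t_1),H)$. Next we choose $0\le\theta\le1$ with $\theta=1$ on $[-T/2,t_1]$, keeping $\theta$ fixed on $(-T,-T/2)$. Letting $t_1\nearrow T_1$ in \eqref{eq:theta}, we find $g\cdot u\in L^1((-T/2,T_1)\times\Omega)$.

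In particular, $u\in L^2_\loc(J,H)$, so \eqref{eq:theta} holds for all $\theta\in C_0^\infty(J)$. By polarization, the functions $\theta^2$ span $C_0^\infty(J)$. Hence, there is an absolutely continuous function $\mathcal E$ on $[-T/2,T_1]$ such that for almost every $t$
\begin{equation}\label{eq:E}
\mathcal E(t)=\frac12\|u(t)\|_H^2,\qquad\mathcal E'(t)=\langle\chi(t),u(t)\rangle-\int_\Omega g(t)\cdot u(t)\,dx .
\end{equation}

\step{3. The energy at every time:}
The continuity of $w^{u_0}$ implies $\mathcal E(0)=\frac12\|u_0\|_H^2$, and \eqref{eq:E} implies $u\in\cY$. Let $\varphi\in C_0^\infty(\Omega)^N$. Since $g\in\cL$, the function $(u(\cdot),\varphi)_H$ has an absolutely continuous representative on $\overline I$ with initial value $(u_0,\varphi)_H$. Thus, $u$ has a weakly continuous representative $u:\overline I\to H$ with $u(0)=u_0$.

Let $t_0\in(0,T]$ and $a:=u(t_0)$. We keep $u,\chi,g$ on $(-T,t_0)$ and replace them on $(t_0,t_0+T)$ by $w^a(\cdot-t_0)$, $-A_0w^a(\cdot-t_0)$ and $0$. The new function is weakly continuous at $t_0$, so it satisfies \eqref{eq:ext} with $T_1=t_0+T$. By step 2, its energy agrees almost everywhere with a continuous function. This function equals $\mathcal E$ to the left of $t_0$ and $\frac12\|w^a(\cdot-t_0)\|_H^2$ to the right of $t_0$. Therefore, $\mathcal E(t_0)=\frac12\|u(t_0)\|_H^2$.

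Consequently, $u$ is weakly continuous and has a continuous norm, i.e., $u\in C^0(\overline I,H)$. Integrating \eqref{eq:E} gives \eqref{eq:energy}.
\end{proof}

\begin{proof}[Proof (of Corollary~\ref{cor:main})]
\textbf{ad (i)} By Proposition~\ref{prop:KR}~(i) we have $f-\cA u\in\cX^*$, and by (B.2) we have $(b(u)\cdot u)^-\le\lambda$. Thus, Theorem~\ref{thm:main} and Remark~\ref{rmk:X} apply.

\textbf{ad (ii)} We approximate $b$ by bounded functions.

\step{1. Approximate solutions:}
Let $\Omega_n\Subset\Omega$ be open sets increasing to $\Omega$, and let $b_n:=\mathbf 1_{\Omega_n}b/(1+|b|/n)$. These functions satisfy (B.1)--(B.3) with the same $\lambda$ and $h_\delta\ge0$. The operator $v\mapsto b_n(t,\cdot,v)$ maps $V\cap H$ into a bounded subset of $H$, uniformly in $t$. It is strongly continuous by the local Rellich theorem and dominated convergence. Hence, its sum with $A(t)$ satisfies (A.1)--(A.3). Proposition~\ref{prop:KR}~(iii) provides $u_n\in\cX\cap C^0(\overline I,H)$ with $u_n(0)=u_0$ and $\frac{du_n}{dt}+\cA u_n+g_n=f$, where $g_n:=b_n(u_n)$. By Theorem~\ref{thm:lions},
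\begin{equation}\label{eq:en}
\frac12\|u_n(t)\|_H^2+\int_0^t\langle\cA u_n,u_n\rangle\,ds+\int_0^t\!\!\int_\Omega g_n\cdot u_n\,dx\,ds=\frac12\|u_0\|_H^2+\int_0^t\langle f,u_n\rangle\,ds .
\end{equation}
From (A.3), (B.2) and the inequalities of Young and Gronwall we infer that $(u_n)$ is bounded in $\cX\cap\cY$ and that $(g_n\cdot u_n)$ is bounded in $L^1(I\times\Omega)$. Thus, $(\cA u_n)$ is bounded in $\cX^*$. By (B.3), $(g_n)$ is uniformly integrable on $I\times\Omega'$ for every $\Omega'\Subset\Omega$.

\step{2. Passage to the limit:}
By the equation, the functions $(u_n(\cdot),\varphi)_H$ are equicontinuous on $\overline I$ for every $\varphi\in C_0^\infty(\Omega)^N$. For a subsequence we therefore have $u_n\to u$ weakly in $\cX$ and weakly-$*$ in $\cY$, $\cA u_n\rightharpoonup\xi$ in $\cX^*$, and
\[
u_n(t)\rightharpoonup u(t)\quad\text{in }H\text{ for all }t\in\overline I,
\]
where $u:\overline I\to H$ is weakly continuous. For fixed $r>0$, the convolutions $(u_n)_r$ converge to $u_r$ pointwise and boundedly. Moreover, by \eqref{eq:p3}, the differences $u_n-(u_n)_r$ and $u-u_r$ are of order $r^m$ in $L^p(I\times\R^d)$, uniformly in $n$. Hence, $u_n\to u$ in $L^p(I\times B)$ for every ball $B$, and almost everywhere for a further subsequence. Vitali's theorem gives $g_n\to b(u)$ in $L^1(I\times\Omega')$ for every $\Omega'\Subset\Omega$. Thus, $b(u)\in\cL$, and $u$ solves $\partial_tu+b(u)=f-\xi$ with initial value $u_0$.

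\step{3. Identification of $\xi$:}
We take $t=T$ in \eqref{eq:en} and use the weak lower semi-continuity of the norm together with Fatou's lemma for $g_n\cdot u_n\ge-\lambda$. This gives
\[
\limsup_{n\to\infty}\langle\cA u_n,u_n\rangle_\cX\le\frac12\|u_0\|_H^2-\frac12\|u(T)\|_H^2+\langle f,u\rangle_\cX-\int_I\int_\Omega b(u)\cdot u\,dx\,dt .
\]
By Theorem~\ref{thm:main} and Remark~\ref{rmk:X}, the right-hand side equals $\langle\xi,u\rangle_\cX$. Proposition~\ref{prop:KR}~(ii) now yields $\xi=\cA u$.

\textbf{ad (iii)} The difference $w:=u-\tilde u$ solves $\partial_tw+g=\cA\tilde u-\cA u$ with $g:=b(u)-b(\tilde u)\in\cL$ and initial value $u_0-\tilde u_0$. We have $(g\cdot w)^-\le c_3|w|^2\in L^1(I\times\Omega)$. Theorem~\ref{thm:main} needs only this one-sided bound, so no information on $b(u)\cdot\tilde u$ or $b(\tilde u)\cdot u$ is required. Together with Remark~\ref{rmk:X} it gives
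\[
\|w(t)\|_H^2\le\|u_0-\tilde u_0\|_H^2+4\int_0^tc_3\|w\|_H^2\,ds,
\]
and Gronwall's inequality completes the proof.
\end{proof}

\section{Examples}\label{sec:5}

We close with two applications of Corollary~\ref{cor:main}. In both of them the coefficients are merely measurable in time, and $\partial\Omega$ has no regularity.

\begin{expl}[Unsteady $p$-polyharmonic equation with absorption]
Let $\Omega$ be bounded, $N=1$, and
\[
\langle Av,\tilde v\rangle:=\int_\Omega|\nabla^mv|^{p-2}\nabla^mv:\nabla^m\tilde v\,dx .
\]
Let $0\le a_1\in\cL$ and $0\le a_2\in L^\infty(I\times\Omega)$, and let $b$ be one of the functions
\[
a_1(t,x)\,s\,e^{s^2}\sin^2s\qquad\text{or}\qquad a_1(t,x)\big(e^{a_2(t,x)s}-1\big).
\]
Then \eqref{eq:P} has a weak solution for all $u_0\in H$ and $f\in\cX^*$, and every weak solution satisfies the energy equality. For the second function the weak solution is unique.
\end{expl}

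\begin{proof}
The operator $A$ is monotone and continuous, and (A.2) and (A.3) follow from the inequalities of H\"older and Poincar\'e. Both functions satisfy $b(t,x,s)s\ge0$ and are bounded by a multiple of $a_1$ for $|s|\le k$. This gives (B.1)--(B.3). The second function is non-decreasing in $s$, so Corollary~\ref{cor:main}~(iii) applies with $c_3=0$.
\end{proof}

\begin{expl}[Polyharmonic heat system with a time-dependent potential]
Let $\Omega$ be any open set and $p=2$. Let $U(t,x)$ be symmetric, positive semi-definite $N\times N$ matrices with entries in $\cL$. Then for all $u_0\in H$ and $f\in L^2(I,V^*)$ there is exactly one $u\in L^2(I,V)$ with $Uu\in\cL$ that solves
\[
\partial_tu+(-\Delta)^mu+Uu=f
\]
with initial value $u_0$. It belongs to $C^0(\overline I,H)$ and satisfies the energy equality.
\end{expl}

\begin{proof}
The operator $(-\Delta)^m:V\to V^*$ is linear, bounded and monotone. Condition (A.3) follows from $\|v\|_V^2\lesssim\|\nabla^mv\|_2^2+\|v\|_H^2$. The function $b:=Us$ is monotone, and (B.3) follows from
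\[
|Us|\le|U|^{1/2}(Us\cdot s)^{1/2}\le\delta\,Us\cdot s+|U|/(4\delta).
\]
By Theorem~\ref{thm:main}, every solution in the stated class belongs to $\cY$ and is thus a weak solution. Corollary~\ref{cor:main} yields the assertion.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AH96}
{\sc D.~R. Adams and L.~I. Hedberg}, {\sl Function spaces and potential theory}, Springer, Berlin, 1996.

\bibitem{BB79a}
{\sc H.~Brezis and F.~E. Browder}, {\sl A property of Sobolev spaces}, Comm. Partial Differential Equations {\bf 4} (1979), 1077--1083.

\bibitem{BB79b}
{\sc H.~Brezis and F.~E. Browder}, {\sl Strongly nonlinear parabolic initial-boundary value problems}, Proc. Nat. Acad. Sci. U.S.A. {\bf 76} (1979), 38--40.

\bibitem{BB82}
{\sc H.~Brezis and F.~E. Browder}, {\sl Some properties of higher order Sobolev spaces}, J. Math. Pures Appl. {\bf 61} (1982), 245--259.

\bibitem{Dah79}
{\sc B.~E.~J. Dahlberg}, {\sl A note on Sobolev spaces}, Proc. Sympos. Pure Math., vol.~35, Part~1, Amer. Math. Soc., Providence, RI, 1979, pp.~183--185.

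\bibitem{DiB93}
{\sc E.~DiBenedetto}, {\sl Degenerate parabolic equations}, Springer, New York, 1993.

\bibitem{Hed78}
{\sc L.~I. Hedberg}, {\sl Two approximation problems in function spaces}, Ark. Mat. {\bf 16} (1978), 51--81.

\bibitem{Hes73}
{\sc P.~Hess}, {\sl A strongly nonlinear elliptic boundary value problem}, J. Math. Anal. Appl. {\bf 43} (1973), 241--249.

\bibitem{KR21}
{\sc A.~Kaltenbach and M.~R\r{u}\v{z}i\v{c}ka}, {\sl Note on the existence theory for pseudo-monotone evolution problems}, J. Evol. Equ. {\bf 21} (2021), 247--276.

\bibitem{KL02}
{\sc J.~Kinnunen and J.~L. Lewis}, {\sl Very weak solutions of parabolic systems of $p$-Laplacian type}, Ark. Mat. {\bf 40} (2002), 105--132.

\bibitem{Lan81}
{\sc R.~Landes}, {\sl On the existence of weak solutions for quasilinear parabolic initial-boundary value problems}, Proc. Roy. Soc. Edinburgh Sect. A {\bf 89} (1981), 217--237.

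\bibitem{Lan90}
{\sc R.~Landes}, {\sl A note on strongly nonlinear parabolic equations of higher order}, Differential Integral Equations {\bf 3} (1990), 851--862.

\bibitem{LM87}
{\sc R.~Landes and V.~Mustonen}, {\sl A strongly nonlinear parabolic initial boundary value problem}, Ark. Mat. {\bf 25} (1987), 29--40.

\bibitem{Lio69}
{\sc J.-L. Lions}, {\sl Quelques m\'ethodes de r\'esolution des probl\`emes aux limites non lin\'eaires}, Dunod, Paris, 1969.

\bibitem{MS99}
{\sc V.~Maz'ya and T.~Shaposhnikova}, {\sl On pointwise interpolation inequalities for derivatives}, Math. Bohem. {\bf 124} (1999), 131--148.

\bibitem{Net92}
{\sc Yu.~V. Netrusov}, {\sl Spectral synthesis in spaces of smooth functions}, Dokl. Akad. Nauk {\bf 325} (1992), 923--925.

\bibitem{Web80}
{\sc J.~R.~L. Webb}, {\sl Boundary value problems for strongly nonlinear elliptic equations}, J. London Math. Soc. (2) {\bf 21} (1980), 123--132.

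\end{thebibliography}

\end{document}
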